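\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\mcal}{\mathcal M}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\numberwithin{equation}{section}

\title[Balanced embeddings of log pairs]{Balanced embeddings of log pairs and Chow stability of varieties with double crossings}
\author{Claude}
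\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Donaldson's existence theorem for balanced embeddings to pairs $(X,D)$ with $D$ smooth, in every dimension. For a positive cone angle, coercivity of the log K-energy implies asymptotic Chow stability. For pairs carrying the Cheng-Yau metric there is a numerical obstruction, and we show that it is the only one. More generally, we give a necessary and sufficient numerical condition for the asymptotic Chow stability of canonically polarized varieties with double crossings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a projective manifold of dimension $n\ge2$, $D\subset X$ a smooth divisor and $L$ an ample line bundle. For large $k$, a basis of $H^0(X,kL)$ embeds $X$ in a projective space. Given $\beta\in[0,1]$, the embedding is called \emph{$\beta$-balanced} if
$$\int_X\frac{Z_i\bar Z_j}{|Z|^2}\frac{\omega_{FS}^n}{n!}+\frac{1-\beta}{2}\int_D\frac{Z_i\bar Z_j}{|Z|^2}\frac{\omega_{FS}^{n-1}}{(n-1)!}=\kappa\,\delta_{ij},$$
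where $\omega_{FS}\in c_1(\mathcal O(1))$. Taking the trace gives
\begin{equation}\label{kappa}
\kappa=\frac{\vol X+\frac{1-\beta}2\vol D}{h^0(X,kL)},
\end{equation}
where $\vol Z=(kL)^m\cdot Z/m!$ for an $m$-dimensional cycle $Z$. The existence of such an embedding is governed by the Chow stability of $(X,D,kL)$ with angle $\beta$, which we recall in section \ref{sec-set}. A stable pair has a $\beta$-balanced embedding, and a pair that is not semistable has none.

For $D=\emptyset$, Donaldson \cite{D1} proved that a manifold with a constant scalar curvature K\"ahler (cscK) metric and discrete automorphism group has balanced embeddings for all large $k$. His proof rests on the expansion of the Bergman kernel \cite{Tian,Zel,Lu}. For a pair, the corresponding metrics have a cone angle $2\pi\beta$ along $D$, or a cusp when $\beta=0$, and the expansion fails near $D$.

Sun-Sun \cite{SS1} began the study of this problem. They showed that the $L^2$ embeddings of a punctured hyperbolic Riemann surface are almost $0$-balanced (their weight $\frac23$); see also \cite{AMM} for the Bergman kernel in that case. J. Sun \cite{S1} obtained almost balanced embeddings for certain ruled manifolds, and an exactly balanced local model for cone singularities was constructed in \cite{SS2}. The Chow stability of pointed nodal curves is understood by algebraic methods \cite{Mum,Gie,LW}. In higher dimension, cscK cone metrics are known to give log K-polystability \cite{AHZ}, and toric pairs were studied in \cite{Nak}. We know of no general existence theorem for balanced embeddings of pairs with a given angle $\beta<1$.

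\

Suppose first that $L=K_X+D$ is ample, so that $X\setminus D$ carries the complete K\"ahler-Einstein metric of Cheng-Yau. In \cite{S2}, J. Sun found that near $D$ its Bergman kernel concentrates on shells, indexed by the order of vanishing of sections along $D$. Near a connected component $D_\alpha$ of $D$, the position of the shells involves the number
$$B_\alpha=\frac{4(n-1)}3\,\frac{D_\alpha|_{D_\alpha}\cdot K_{D_\alpha}^{n-2}}{K_{D_\alpha}^{n-1}},$$
which comes from the logarithmic term in the expansion of the metric \cite{RZ}. Our first result shows that this number also decides whether balanced embeddings exist.

\begin{theo}\label{thm-cy}
Let $L=K_X+D$ be ample. If $B_\alpha>-4$ for every $\alpha$, then for all large $k$ the triple $(X,D,kL)$ is Chow stable with angle $0$, and so has a $0$-balanced embedding. If $B_\alpha<-4$ for some $\alpha$, then for all large $k$ it is not Chow semistable with angle $0$.
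\end{theo}

This is a case of an exact criterion, which also covers $B_\alpha=-4$ and singular varieties. Let $Y$ be a connected projective variety of pure dimension $n\geq2$, possibly reducible, whose only singularities are double crossings $\{z_0z_1=0\}\subset\C^{n+1}$. Let $D$ be a smooth divisor, possibly empty, contained in the smooth locus of $Y$. Assume that $L=K_Y+D$ is ample, and define $\kappa$ by \eqref{kappa} for $(Y,D)$ with $\beta=0$.

By a \emph{stratum} we mean an irreducible component of $Y$ or a connected component of $\operatorname{Sing}Y\cup D$. Let $D_\alpha$ be the components of the preimage of $\operatorname{Sing}Y\cup D$ in the normalization of $Y$, and put
$$p_\alpha=\int_0^1(1-s)\frac{(kL-sD_\alpha)^{n-1}\cdot D_\alpha}{(n-1)!}\,ds.$$
For a union of strata $Z$, with $n$-dimensional part $Z_n$, define
$$c_k(Z)=\kappa\,h^0(Z,kL)-\vol Z_n-\frac12\vol(D\cap Z)-{\sum_\alpha}' p_\alpha .$$
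The sum runs over those $D_\alpha$ that map into $Z$ and lie on a component of the normalization that does not map into $Z$. For large $k$, $c_k(Z)$ is a rational function of $k$ given by Riemann-Roch. Our main theorem is the following.

\begin{theo}\label{thm-main}
There is $k_0$ such that for $k\ge k_0$, $(Y,D,kL)$ is Chow stable (resp.\ semistable) with angle $0$ if and only if $c_k(Z)>0$ (resp.\ $c_k(Z)\ge0$) for every union of strata $Z\ne\emptyset,Y$.
\end{theo}

For $D=\emptyset$ this concerns ordinary Chow stability. It extends to all dimensions the theorem of Mumford and Gieseker on stable curves, with $c_k(Z)\ge0$ in the role of Gieseker's basic inequality.

\begin{cor}\label{cor-irr}
Let $Y$ be an irreducible variety with double crossings and $K_Y$ ample. If $Y$ is a fiber of a one-parameter family with smooth total space, then $(Y,kK_Y)$ is Chow stable for all large $k$.
\end{cor}

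For positive angles the obstruction disappears, and the polarization can be arbitrary.

\begin{theo}\label{thm-cone}
Let $X$ be a projective manifold, $D$ a smooth divisor, $L$ ample and $0<\beta\le1$. If the log K-energy with angle $\beta$ is coercive on $c_1(L)$, then for all large $k$ the triple $(X,D,kL)$ is Chow stable with angle $\beta$, and so has a $\beta$-balanced embedding. The hypothesis holds when $c_1(L)$ is a positive multiple of the class of $K_X+(1-\beta)D$.
\end{theo}

\begin{rem}
\begin{itemize}
\item Coercivity is the analytic condition for the existence of a cscK cone metric when there are no holomorphic vector fields tangent to $D$; see \cite{Zheng}. So theorem \ref{thm-cone} is the conical form of Donaldson's existence theorem.
\item The pairs in theorem \ref{thm-main} are all K-stable \cite{Od,OS}. Singular points of high multiplicity were known to destroy asymptotic Chow stability \cite{Mum,Od,WX}. In section \ref{sec-cusp} we give unstable examples with $X$ and $D$ smooth. We also give a semistable degeneration of surfaces which shows that irreducibility is needed in corollary \ref{cor-irr}. Bergman embeddings of semistable degenerations are studied in \cite{S3}.
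\item We do not prove that the balanced metrics converge to the Cheng-Yau metric or to the cone metric, and we do not treat triple crossings.
\end{itemize}
\end{rem}

We do not perturb the $L^2$ embedding of the singular metric. Instead we estimate the Chow weight of an arbitrary filtration, after splitting the sections by their order of vanishing along $D$ as in \cite{S2}. The first $c$ orders, which we also call shells, are handled on $D$. Here $c$ is a small multiple of $k$. The remaining sections, which we call the outside, are handled with smooth metrics on $(X,kL-cD)$. The two estimates leave boundary terms at the order $c$, and these almost cancel when we average over $c$. The main analytic step is a regularity theorem for almost balanced embeddings. It allows us to use the estimates of Chen-Cheng \cite{CC} at the level of projective embeddings.

\

Section \ref{sec-set} collects facts on energies and weights. Section \ref{sec-berg} treats Bergman kernels of potentials that are bounded only in $C^3$, and section \ref{sec-quant} applies this to almost balanced embeddings. The outside and the shells are estimated in sections \ref{sec-out} and \ref{sec-shell}. Theorems \ref{thm-cy} and \ref{thm-main} are proved in section \ref{sec-cusp}, and theorem \ref{thm-cone} in section \ref{sec-cone}.

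\section{setting-up}\label{sec-set}

\subsection{General notions}
We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and $x_+=\max(x,0)$. The letter $S$ denotes a connected projective manifold of dimension $m\ge1$. For a K\"ahler form $\omega$ on $S$ we put $\vol(\omega)=\int\omega^m/m!$, and similarly for ample classes. We normalize $\Ric\omega\in c_1(S)$ and $\Scal=\tr_\omega\Ric\omega$. On $X$ we fix a metric on $\mathcal O(D)$ with curvature $\eta$ such that $\sigma=-\log|s_D|^2\ge0$. Thus $\eta=[D]+dd^c\sigma$. Constants $C$ may change from line to line. They never depend on $k$, or on the potential or weight function being estimated.

\subsection{energy functionals}
A \emph{potential} is a smooth function $\phi$ with $\omega_\phi=\omega+dd^c\phi\ge0$. It is a \emph{K\"ahler potential} if $\omega_\phi>0$. Put
$$\MA(\phi)=\frac{\omega_\phi^m}{\int\omega^m},\qquad E_\omega(\phi)=\frac{\sum_{j=0}^m\int\phi\,\omega_\phi^j\omega^{m-j}}{(m+1)\int\omega^m},\qquad J(\phi)=\sup\phi-E_\omega(\phi).$$
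The functional $E=E_\omega$ is concave, with differential $\MA$. For a closed real $(1,1)$-form $\chi$,
\begin{equation}\label{class-der}
\frac d{dt}\Big|_{t=0}\vol(\omega+t\chi)E_{\omega+t\chi}(\phi)=\frac1{m!}\sum_{j=0}^{m-1}\int\phi\,\chi\,\omega_\phi^j\omega^{m-1-j}.
\end{equation}
Let $R^\chi(\phi)=R^\chi_\omega(\phi)=\frac d{dt}|_{t=0}E_{\omega+t\chi}(\phi)$. This is the usual twisted energy. It is unchanged by adding constants to $\phi$, and its differential is $(\tr_{\omega_\phi}\chi-\mathrm{const})\MA(\phi)$. We have $R^\omega(\phi)=E(\phi)-\int\phi\MA(\phi)$ and the standard inequalities
\begin{equation}\label{R}
R^\omega\ge\frac Jm-C,\qquad|R^\chi|\le C\|\chi\|_{C^0}J,\qquad|R^{dd^ch}|\le2\sup|h|.
\end{equation}

If $\sup\phi_0=\sup\phi_1=0$, then all mixed integrals $\int|\phi_i|\omega_{\phi_0}^p\omega_{\phi_1}^q\omega^{m-p-q}$ are at most $C(J(\phi_0)+J(\phi_1))$. This follows by applying concavity to $E(\frac{\phi_0+\phi_1}2)$. If $\Omega=\omega+\epsilon\chi$ satisfies $\omega\le\Omega\le2\omega$, then expanding the integrals gives, on $\omega$-potentials,
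\begin{equation}\label{change}
\begin{gathered}
C^{-1}J_\omega\le J_\Omega\le CJ_\omega,\qquad R^{\chi'}_\omega=R^{\chi'}_\Omega+O(\epsilon J),\\
E_\omega=E_\Omega-\epsilon R_\Omega^\chi+O(\epsilon^2J).
\end{gathered}
\end{equation}
Here and in the next lemma, the constants are uniform when the forms vary in compact families. The iteration in the following proof is taken from \cite{BBEGZ}.

\begin{lem}\label{lem-holder}
Let $\phi_0,\phi_1$ be potentials and $\phi_s=(1-s)\phi_0+s\phi_1$. Put $\gamma=2^{-m}$, $K=1+J(\phi_0)+J(\phi_1)$ and $I=\int(\phi_0-\phi_1)(\MA(\phi_1)-\MA(\phi_0))$. Then for $0\le s\le1$,
\begin{gather*}
E(\phi_s)-(1-s)E(\phi_0)-sE(\phi_1)\ge C^{-1}s(1-s)I,\\
|R^\chi(\phi_s)-R^\chi(\phi_0)|\le CI^\gamma K^{1-\gamma}.
\end{gather*}
\end{lem}
\begin{proof}
Let $u=\phi_1-\phi_0$, $\psi=\phi_{1/2}$ and $b_p=\int du\wedge d^cu\wedge\omega^p\omega_\psi^{m-1-p}$. Then $b_p\le CK$, and $b_0$ is comparable to $I$. The function $-\frac{d^2}{ds^2}E(\phi_s)$ is nonnegative, and it is at least $b_0/C$ on $[\frac14,\frac34]$. This gives the first inequality.

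Integration by parts gives
$$|b_{p+1}-b_p|=\Big|\int du\wedge d^c\psi\wedge(\omega_{\phi_1}-\omega_{\phi_0})\,\omega^p\omega_\psi^{m-2-p}\Big|.$$
Since $\omega_{\phi_i}\le2\omega_\psi$, Cauchy-Schwarz gives $b_{p+1}\le C\sqrt{b_pK}$. Hence $b_p\le CI^{2\gamma}K^{1-2\gamma}$ for all $p\le m-1$. The differential of $R^\chi$ at $\phi_s$ has the form $\nu+dd^c\phi_s\wedge\Xi$. Here $\nu$ is a fixed smooth measure of total mass zero, and $\Xi$ is a difference of closed positive forms bounded by $C\sum_p\omega^p\omega_\psi^{m-1-p}$. By the Poincar\'e and Cauchy-Schwarz inequalities, $|\frac d{ds}R^\chi(\phi_s)|\le C(K\sum b_p)^{1/2}$.
\end{proof}

\begin{lem}\label{lem-sup}
If $\phi'$ is an $\omega$-potential and $\phi$ is a $2\omega$-potential, then
$$\sup\phi\le2\int\phi_+\MA(\phi')+2m(m+1)J(\phi')+C_\omega .$$
\end{lem}
\begin{proof}
We may assume $T=\sup\phi>0$. Let $\Theta=\sum_{j<m}\omega_{\phi'}^j\omega^{m-1-j}/\int\omega^m$. Since $0\le\phi_+\le T$ and $dd^c\phi_+\ge-2\omega$, we have $\int d\phi_+\wedge d^c\phi_+\wedge\Theta\le2mT$. Also $\int d\phi'\wedge d^c\phi'\wedge\Theta\le(m+1)J(\phi')$. So
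$$\int\phi_+(\MA(0)-\MA(\phi'))=\int d\phi_+\wedge d^c\phi'\wedge\Theta\le\frac T2+m(m+1)J(\phi').$$
Finally $\int\phi_+\MA(0)\ge T-C_\omega$.
\end{proof}

Let $\Ent(\phi)$ be the entropy of $\MA(\phi)$ relative to $\MA(0)$. The K-energy is $\mcal=\Ent+R^{-\Ric\omega}$, and its differential is $(\overline{\Scal}-\Scal)\MA$ \cite{Chen}. On $X$, the log K-energy is
$$\mcal_\beta(\phi)=\mcal(\phi)+(1-\beta)\Big(R^\eta(\phi)-\int\sigma\MA(\phi)\Big).$$
We call it \emph{$\delta$-coercive} if $\mcal_\beta-\delta J$ is bounded below on K\"ahler potentials, and \emph{coercive} if this holds for some $\delta>0$. For $\beta>0$ the function $e^{(1-\beta/2)\sigma}$ is integrable, so Jensen's inequality gives
\begin{equation}\label{jensen}
\mcal_\beta(\phi)\ge\frac\beta2\int\sigma\MA(\phi)+R^{(1-\beta)\eta-\Ric\omega}(\phi)-C_\beta.
\end{equation}
Together with \eqref{R}, this proves the last sentence of theorem \ref{thm-cone}.

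\begin{lem}\label{lem-open}
Let $\omega\in c_1(L)$ be a K\"ahler form on $X$.
\begin{itemize}
\item[(i)] If $L=K_X+D$, there is $y_0>0$ such that for $0\le y\le y_0$ and $0<\beta\le y_0$, the functional $\mcal_\beta$ of $(X,\omega-y\eta)$ and the functional $\mcal$ of each $(D_\alpha,\omega-y\eta)$ are $\frac1{2n}$-coercive.
\item[(ii)] If $\beta>0$ and $\mcal_\beta$ is coercive for $\omega$, there are $\delta,y_0>0$ such that $\mcal_{\beta'}$ is $\delta$-coercive for $\omega-y\eta$ whenever $y$ and $\beta-\beta'$ lie in $[0,y_0]$.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) follows from \eqref{R}, \eqref{jensen}, adjunction and $\Ent\ge0$.

For (ii) we compare potentials with the same measure, as in \cite{BJ}. Let $\phi'$ be a K\"ahler potential for $\omega'=\omega-y\eta$. By Yau's theorem there is a K\"ahler potential $\phi$ for $\omega$ with $\MA_\omega(\phi)=\MA_{\omega'}(\phi')$. Both are potentials for $\Omega=(1+Cy)\omega$, and relative to $\Omega$ we have $I=O(yK)$. By lemma \ref{lem-holder} and \eqref{change},
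$$R^\chi_\omega(\phi)-R^\chi_{\omega'}(\phi')=O(y^\gamma K)$$
for each fixed $\chi$. Taking $\chi=\omega$ and using \eqref{R}, we get $K\le C(1+J(\phi))$ for small $y$. The two entropies differ by a bounded amount. Hence
$$\mcal_\beta(\phi')\ge\mcal_\beta(\phi)-Cy^\gamma K-C\ge C^{-1}K-C$$
for small $y$. Finally, \eqref{jensen} gives $|\mcal_{\beta'}-\mcal_\beta|\le C(\beta-\beta')(\mcal_\beta+CJ+C)$.
\end{proof}

\subsection{weights}
A \emph{weight function} on an $N$-dimensional vector space $V$ is a function $f:V\setminus\{0\}\to\R$ of the form $f(\sum c_is_i)=\max\{f_i:c_i\ne0\}$ for some basis $(s_i)$. Such a basis is called adapted. Put
$$w(f)=\sum f_i,\qquad\bar w(f)=\frac{w(f)}N,\qquad\|f\|=\min_{\tau\in\R}\frac1N\sum|f_i-\tau|.$$
The minimum is attained at a median of the $f_i$, and $\|f\|\le\bar w(f)-\min f$. A weight function restricts to subspaces, and it descends to quotients by minimizing over lifts. An adapted basis can be chosen compatible with a given flag, or orthonormal for a given inner product. In particular $w$ is additive in exact sequences. If $V=\bigoplus V^i$ and $f^i$ is the quotient weight function on $V^i$, then
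\begin{equation}\label{sum}
w(f)\ge\sum w(f^i),
\end{equation}
because a subquotient allows fewer lifts than the quotient.

Let $M$ be an ample line bundle on $S$ with a metric of curvature $\theta>0$, and let $V\subset H^0(S,M)$ be base point free. For $t\geq 0$ put
$$u_t=\log\sum e^{-tf_i}|s_i|^2,\qquad\bar e(f)=-\lim_{t\to\infty}\frac{E_\theta(u_t)}t,\qquad e(f)=\vol(M)\bar e(f).$$
The limit exists because $E_\theta(u_t)$ is convex in $t$ \cite{D2}. A change of adapted basis changes $u_t$ by $O(1)$. We have $\bar e(f+\tau)=\bar e(f)+\tau$, and
$$j(f):=\bar e(f)-\min f=\lim J(u_t)/t\ge0.$$
Up to $O(1)$, the restriction of $u_t$ to a submanifold is the function attached to the quotient weight function on the restricted sections.

For a weight function $f$ on $H^0(Y,kL)$, let $e_Y(f)$ and $e_D(f)$ be the sums of the numbers $e$ over the components of the normalization of $Y$ and over the components of $D$. The \emph{Chow weight with angle $\beta$} is
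$$\Ch(f)=\kappa\,w(f)-e_Y(f)-\frac{1-\beta}2e_D(f).$$
It is unchanged by adding a constant to $f$. We call $(Y,D,kL)$ \emph{Chow stable} (resp.\ \emph{semistable}) with angle $\beta$ if $\Ch(f)>0$ (resp.\ $\ge0$) for all nonconstant $f$. For rational $\beta$ this is the Hilbert-Mumford criterion for the pair of Chow points. The number $\Ch(f)$ is the slope at infinity of a convex function on the space of inner products, whose critical points are the $\beta$-balanced embeddings. So stability implies that such an embedding exists, and existence implies semistability. See \cite{Mum,Zhang,Luo,SS1}.

\section{Bergman kernels of rough metrics}\label{sec-berg}

A sequence of hermitian line bundles $(L_k,h_k)$ on $S$, indexed by an infinite set of positive integers, is \emph{admissible} if the curvature of $h_k$ is $k\omega_k$, where $\omega_k$ converges smoothly to a K\"ahler form $\omega$. Then $L_k$ is very ample and has no higher cohomology for large $k$. Put $N=h^0(L_k)$, so that
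$$\bar\rho_k:=\frac N{\vol(L_k)}=1+\frac{\overline{\Scal}+o(1)}{2k}.$$
For a K\"ahler potential $\phi$ of $\omega_k$, let $\Hilb_k(\phi)$ be the inner product on $H^0(S,L_k)$ given by
$$\|s\|^2=\int|s|_{h_k}^2e^{-k\phi}\frac{(k\omega_{k,\phi})^m}{m!}.$$
Its Bergman kernel is $\rho_k(\phi)=\sup_{\|s\|=1}|s|^2_{h_k}e^{-k\phi}$. We measure the size of $\phi$ by
$$r(\phi)=\|d\phi\|_{C^2}+\sup\tr_{\omega_{k,\phi}}\omega.$$
In this section the constants may depend on a bound for $r(\phi)$.

On a small coordinate ball $U$, write the metric $h_ke^{-k\phi}$ as $e^{-k\Psi}$ in a holomorphic frame. After choosing the frame suitably and cutting off on a larger ball, we regard $\Psi$ as a compactly supported function on $\C^m$ with bounded $C^3$ norm. Put $g(x)=(\Psi_{i\bar j}(x))$. For a \emph{constant} positive hermitian matrix $g$, let $\Delta_g=g^{i\bar j}\partial_i\partial_{\bar j}$ and
$$P_{k,g}=\int_0^1t\,\Delta_g^2\,e^{t\Delta_g/k}\,dt.$$

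\begin{lem}\label{lem-berg}
Let $o_k$ be the largest oscillation of the third derivatives of $\Psi$ on a ball of radius $k^{-1/3}$. On compact subsets of $U$ we have $\rho_k(\phi)=1+O(k^{-1/2})$ and
$$k(\rho_k(\phi)(x)-1)=-(P_{k,g(x)}\Psi)(x)+Q(x)+O(k^{-1/3}+o_k),$$
where $Q$ is a universal smooth function of $g(x)$ and the third derivatives of $\Psi$ at $x$.
\end{lem}
\begin{proof}
Choose affine coordinates $z$ centered at $x$ in which $k\Psi$ is the sum of a pluriharmonic polynomial and $|z|^2+u(z)$, where the $2$-jet of $u$ at $0$ vanishes. The third derivatives of $u$ are $O(k^{-1/2})$ on $\C^m$. Absorb the polynomial in the frame. On the ball $\mathbb B=\{|z|<\log k\}$, the $L^2$ norm of a section $G$ is $\int|G|^2(1+b)\,d\mu$, where
$$1+b=e^{-u}\det(\delta_{ij}+u_{i\bar j})$$
and $\mu$ is the Gaussian probability measure with density $\pi^{-m}e^{-|z|^2}$. We neglect Gaussian tails outside $\mathbb B$, which are $O(k^{-\infty})$.

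Let $\epsilon=k^{-1/3}+o_k$ and $\Delta=\sum\partial_{z_i}\partial_{\bar z_i}$. By Taylor's formula, $\sup_{\mathbb B}|b|=O(k^{-1/3})$, and in $L^2(\mathbb B,\mu)$
$$b=k^{-1/2}(b_1+O(\epsilon))=\Delta u-u+k^{-1}(b_2+O(\epsilon)).$$
Here $b_1,b_2$ are polynomials in $z,\bar z$, whose coefficients are universal polynomials in the third derivatives of $\sqrt k\,u$ at $0$.

The value $\rho_k(\phi)(x)$ is the supremum of $2\operatorname{Re}G(0)-\|G\|^2$ over global sections. If $G=1-p$ is holomorphic on $\mathbb B$, the mean value property gives
$$2\operatorname{Re}G(0)-\int|G|^2(1+b)d\mu=1-\int b\,d\mu+2\operatorname{Re}\int pb\,d\mu-\int|p|^2(1+b)d\mu.$$
Let $\Pi$ be the projection of $L^2(\mathbb B,\mu)$ onto holomorphic functions. The right side is at most
$$1-\int b\,d\mu+k^{-1}\big(\|\Pi b_1\|^2+O(\epsilon)\big),$$
and the polynomial $p=k^{-1/2}\Pi b_1$ attains this value up to $O(\epsilon/k)$. For this $p$, cut off $1-p$ in the outer half of $\mathbb B$ and correct it by H\"ormander's estimate, as in \cite{Tian}. The estimate applies with the fixed metric $\omega$, because $k\omega_{k,\phi}+\Ric\omega\ge k\omega/C$. The correction is $O(k^{-\infty})$ in $L^2$ and is holomorphic near $x$, so it is also $O(k^{-\infty})$ at $x$. Therefore
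$$\rho_k(\phi)(x)=1+\int(u-\Delta u)\,d\mu+k^{-1}(Q+O(\epsilon)),$$
where $Q=\|\Pi b_1\|^2-\int b_2\,d\mu$ is computed on $\C^m$. The integral is $O(k^{-1/2})$. Since $\int F\,d\mu=(e^\Delta F)(0)$ and $\frac d{dt}(1-t\Delta)e^{t\Delta}=-t\Delta^2e^{t\Delta}$, it equals
$$-\int_0^1t\,(\Delta^2e^{t\Delta}u)(0)\,dt=-k^{-1}(P_{k,g(x)}\Psi)(x).\qedhere$$
\end{proof}

The operator $P_{k,g}$ has divergence form:
$$P_{k,g}\Psi=\sum_i\partial_iA^i(g,\cdot),\qquad A^i(g,\cdot)=\int_0^1t\,e^{t\Delta_g/k}\big(g^{i\bar j}\partial_{\bar j}\Delta_g\Psi\big)\,dt.$$
The $g$-derivatives of the heat kernel have bounded $L^1$ norms, so $A^i$ and $\partial_gA^i$ are bounded by $C\|\Psi\|_{C^3}$. By the chain rule,
\begin{equation}\label{div}
(P_{k,g(x)}\Psi)(x)=\sum_i\partial_i\big[A^i(g(x),x)\big]-\sum_i(\partial_gA^i)(g(x),x)\cdot\partial_ig(x).
\end{equation}

The scalar curvature is $-g^{i\bar j}g^{p\bar q}\Psi_{i\bar jp\bar q}$ plus a smooth function of the $3$-jet of $\Psi$. So it is defined, as a distribution of order one, for $C^3$ potentials. That function of the $3$-jet equals $2Q$. To see this, compare lemma \ref{lem-berg} with the classical formula $\rho_k=1+\frac{\Scal}{2k}+O(k^{-2})$ \cite{Lu}, and note that every $3$-jet occurs for the Fubini-Study potential in a suitable chart and frame.

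\begin{cor}\label{cor-berg}
\begin{itemize}
\item[(i)] We have $|\nabla^j\log\rho_k(0)|\le Ck^{j/2-1}$ for $0\le j\le3$.
\item[(ii)] If $r(\phi_k)$ is bounded and $\phi_k\to\psi$ in $C^3$, then $2k(\rho_k(\phi_k)-1)\to\Scal(\omega_\psi)$ in the dual of $C^1$, and
\begin{equation}\label{Lk}
2kE_{\omega_k}(\phi_k)+\frac2N\log\frac{\det\Hilb_k(\phi_k)}{\det\Hilb_k(0)}\longrightarrow\mcal(\psi).
\end{equation}
\end{itemize}
\end{cor}
\begin{proof}
(i) The lemma gives $\rho_k(0)-1-\frac1{2k}\Scal(\omega_k)=O(k^{-4/3})$. In the coordinates $z$ we have $\rho_k(0)=|F|^2e^{-|z|^2-u}$ with $F$ holomorphic and vector valued. By Cauchy's estimates, all $z$-derivatives of $\rho_k(0)$ are bounded. By interpolation, those of orders one to three are $O(k^{-1})$.

(ii) The functions $A^i$, $\partial_gA^i$, $\partial g$ and $Q$ converge uniformly, and $o_k\to0$. So the first claim follows from the lemma and \eqref{div}. The same formulas bound $k(\rho_k(\phi)-1)$ in the dual of $C^1$ in terms of $r(\phi)$. Regard the left side of \eqref{Lk} as a function of $\phi$. Its derivative in the direction $v$ is
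$$2\int\big(kv-\tr_{\omega_{k,\phi}}dd^cv\big)\Big(1-\frac{\rho_k(\phi)}{\bar\rho_k}\Big)\MA(\phi).$$
For $\phi=t\phi_k$ and $v=\phi_k$, this converges boundedly in $t\in[0,1]$ to the pairing of $\overline{\Scal}-\Scal(\omega_{t\psi})$ with $\psi\MA(t\psi)$. The integral of this pairing over $t$ is $\mcal(\psi)$ when $\psi$ is smooth. Both expressions are continuous in $\psi\in C^3$.
\end{proof}

\section{almost balanced embeddings}\label{sec-quant}

We keep an admissible sequence $L_k$. For inner products $H,H'$ on $H^0(S,L_k)$ with relative eigenvalues $\lambda_i$, put
$$d(H,H')=\frac1{kN}\sum|\log\lambda_i|.$$
This is a distance, and it is convex along the geodesics $He^{tA}$ \cite{Bh}. Let $H_0=\Hilb_k(0)$. For an $H$-orthonormal basis $(s_i)$, let $\phi_H=\frac1k\log\sum|s_i|^2_{h_k}$. The function
$$\mcal^{(k)}(H)=2kE_{\omega_k}(\phi_H)+\frac2N\log\frac{\det H}{\det H_0}$$
is invariant under scaling and convex along geodesics \cite{D2}. Let $T(H)$ be the matrix of $\Hilb_k(\phi_H)$ in the basis $(s_i)$. The derivative of $\mcal^{(k)}$ along $He^{tA}$ at $t=0$ is $\frac2N\tr(A(1-\bar\rho_kT(H)))$. So, with respect to $d$,
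$$\|d\mcal^{(k)}(H)\|=2k\,\|\bar\rho_kT(H)-1\|_{op}.$$
By corollary \ref{cor-berg}(i), $\phi_{H_0}\to0$ in $C^3$, $\mcal^{(k)}(H_0)\to0$ and $\|d\mcal^{(k)}(H_0)\|\le C_0$.

A weight function $f$ defines a ray $H_0e^{tf}$, diagonal in an adapted $H_0$-orthonormal basis. The slope at infinity of $\mcal^{(k)}$ along this ray is $2(\bar w(f)-\bar e(f))$.

\begin{lem}\label{lem-norm}
For large $k$ and every weight function $f$ on $H^0(S,L_k)$,
\begin{gather}
\bar e(f)\le\bar w(f)+\frac{C_0}{2k}\|f\|,\label{crude}\\
\bar w(f)-\min f\le C_m\big(\|f\|+(\bar w(f)-\bar e(f))_+\big),\label{norm}
\end{gather}
where $C_m$ depends only on $m$. In particular $j(f)\le2(\bar w(f)-\min f)$.
\end{lem}
\begin{proof}
We may assume that $0$ is a median of $f$. Convexity and the bound on $d\mcal^{(k)}(H_0)$ give \eqref{crude}. Let $f'=f_+$, with functions $u_t'$. Then $u'_t\le u_t$ and $u_t'\le O(1)$ as $t\to\infty$. Hence
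$$\int(u_t)_+\MA(u_t')-O(1)\le\int(u_t-u'_t)\MA(u_t')\le(m+1)(E(u_t)-E(u_t')).$$
Since $\min f'=0$, lemma \ref{lem-sup} gives
$$-\min f\le2(m+1)(\bar e(f')-\bar e(f))+2m(m+1)\bar e(f').$$
Now $\bar e(f')\le2\|f\|$ by \eqref{crude}, and $|\bar w(f)|\le\|f\|$. This proves \eqref{norm}.
\end{proof}

The next proposition is the regularity theorem. It treats the balancing condition as a mollified elliptic equation of order four. For the linearized equation at a smooth metric, compare \cite{Fine}.

\begin{prop}\label{prop-reg}
Let $H_k$ be inner products with $\|d\mcal^{(k)}(H_k)\|\le\Lambda$. Assume that $\phi_k=\phi_{H_k}$ has $\sup\phi_k=0$ and that $r(\phi_k)$ is bounded. Then, along a subsequence, $\phi_k$ converges in $C^3$ to some $\psi\in C^{3,1/2}$ with $\omega_\psi>0$, and
$$|\Scal(\omega_\psi)-\overline{\Scal}|\le\Lambda,\qquad\mcal^{(k)}(H_k)\to\mcal(\psi),\qquad d(H_k,H_0)\to J(\psi).$$
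Moreover $\limsup d(H_k,\Hilb_k(\psi'))\le\sup|\psi-\psi'|$ for every K\"ahler potential $\psi'$.
\end{prop}
\begin{proof}
An $H_k$-orthonormal basis satisfies $\sum|s_i|^2e^{-k\phi_k}=1$. So $\rho_k(\phi_k)$ lies between the extreme eigenvalues of $T(H_k)^{-1}$, and
\begin{equation}\label{rho-bound}
2k\,|\rho_k(\phi_k)/\bar\rho_k-1|\le\Lambda+o(1).
\end{equation}
By lemma \ref{lem-berg}, $(P_{k,g(x)}\Psi)(x)$ is bounded on compact subsets of $U$. Let $x_0$ range over a smaller ball, let $g_0=g(x_0)$, and let $\chi$ be a cut-off function in $U$ equal to $1$ near that ball. By \eqref{div}, on all of $\C^m$,
\begin{equation}\label{frozen}
P_{k,g_0}\Psi=\sum\partial_ib^i+O(1),\qquad b^i(x)=A^i(g_0,x)-\chi(x)A^i(g(x),x),
\end{equation}
and $|b^i(x)|\le C|x-x_0|$.

For dyadic $\epsilon\le1$, let $\Psi_\epsilon$ be the Littlewood-Paley piece of $\Psi$ at frequencies $|\xi|\sim1/\epsilon$. If $-q(\xi)$ is the symbol of $\Delta_{g_0}$, the symbol of $P_{k,g_0}$ is
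$$k^2p(q(\xi)/k),\qquad p(s)=1-(1+s)e^{-s}.$$
The function $p(s)/s^2$ is smooth and positive on $[0,\infty)$, and $p$ tends exponentially to $1$. So on the annulus $|\xi|\sim1/\epsilon$, the inverse of the symbol is $\max(\epsilon^4,k^{-2})$ times a function of $\epsilon\xi$ whose derivatives are bounded independently of $k$ and $\epsilon$. For $|\nu|\le4$ we therefore have
$$\epsilon^{|\nu|}\partial^\nu\Psi_\epsilon(x_0)=\max(\epsilon^4,k^{-2})\int\epsilon^{-2m}\vartheta\Big(\frac{x_0-x}\epsilon\Big)P_{k,g_0}\Psi(x)\,dx,$$
with $\vartheta$ in a bounded set of Schwartz functions. By \eqref{frozen} and one integration by parts, the integral is bounded. Thus
\begin{equation}\label{LP}
\epsilon^{|\nu|}|\partial^\nu\Psi_\epsilon(x_0)|\le C\max(\epsilon^4,k^{-2}).
\end{equation}

For the high frequencies we use that $\phi_k$ comes from an embedding. In the coordinates $z$ of lemma \ref{lem-berg}, $|z|^2+u=\log|F|^2$ with $F$ holomorphic and vector valued. Cauchy's estimates, applied before cutting off, give $|\nabla^j\Psi|\le C_jk^{j/2-1}$ for $j\ge2$. With $j=14$, the left side of \eqref{LP} is at most $C\epsilon^{14}k^6$. Since
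$$\min(k^{-2},\epsilon^{14}k^6)\le(k^{-2})^{3/4}(\epsilon^{14}k^6)^{1/4}=\epsilon^{7/2},$$
it is at most $C\epsilon^{7/2}$ in all cases. Summing over $\epsilon$ shows that $\phi_k$ is bounded in $C^{3,1/2}$.

Pass to a subsequence converging in $C^3$. The bound on the scalar curvature follows from \eqref{rho-bound} and corollary \ref{cor-berg}(ii). Since $T(H_k)=1+O(1/k)$, formula \eqref{Lk} gives $\mcal^{(k)}(H_k)\to\mcal(\psi)$. Since $\phi_k\le0$, we have $H_k\ge H_0/C$. So
$$d(H_k,H_0)=\frac1{kN}\log\frac{\det H_k}{\det H_0}+o(1)\longrightarrow-E(\psi)=J(\psi).$$
The last assertion follows by comparing the integrands of $\Hilb_k(\phi_k)$ and $\Hilb_k(\psi')$.
\end{proof}

We recall the following theorem from \cite[Theorem 1.6 and section 3]{CC}.

\begin{theo}[Chen-Cheng]\label{thm-cc}
On a compact K\"ahler manifold $(S,\omega)$, let $\psi$ be a K\"ahler potential with $\sup\psi=0$. Then $\|\psi\|_{C^{3,1/2}}$ and $\sup|\log(\omega_\psi^m/\omega^m)|$ are bounded in terms of $\omega$ and upper bounds for $\sup|\Scal(\omega_\psi)|$ and $\Ent(\psi)$.
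\end{theo}

In particular $r(\psi)$ is bounded. This remains true for $\psi\in C^{3,1/2}$ with $\omega_\psi>0$ and bounded scalar curvature. To see it, mollify $\psi$ at scale $\epsilon$ in finitely many charts and patch with a partition of unity. The resulting $\psi_\epsilon$ converge to $\psi$ in $C^3$. In $\partial^4\psi_\epsilon$, the sum of the terms in which a derivative falls on the partition of unity tends to zero. The other terms are $O(\epsilon^{-1/2})$, while $\omega_{\psi_\epsilon}-\omega_\psi=O(\epsilon)$. By Friedrichs' lemma, multiplication of $\partial^4\psi$ by a $C^1$ coefficient commutes with mollification up to an error that tends to zero uniformly. So $\Scal(\omega_{\psi_\epsilon})$ is, up to $o(1)$, a convex combination of mollifications of $\Scal(\omega_\psi)$. Now apply the theorem to $\psi_\epsilon$.

\begin{theo}\label{thm-quant}
Let $\Phi_k$ be geodesically convex, scale invariant functions of $H$, with $\Phi_k(H_0)=0$ and a common Lipschitz constant $\Lambda_1$ for $d$. Suppose that for some $\delta>0$ and $C_1$,
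$$\mcal(\psi)+\liminf_k\Phi_k(\Hilb_k(\psi))\ge\delta J(\psi)-C_1$$
for all K\"ahler potentials $\psi$ of $\omega$. Then for large $k$ and every weight function $f$,
$$2(\bar w(f)-\bar e(f))+\lim_{t\to\infty}\frac{\Phi_k(H_0e^{tf})}t\ge\frac\delta{2k}\|f\|.$$
\end{theo}
\begin{proof}
Put $G_k=\mcal^{(k)}+\Phi_k$, $\bar d(H)=\inf_{\lambda>0}d(\lambda H,H_0)$ and $\Lambda=2C_0+\Lambda_1+\delta$. Consider a convergent sequence as in proposition \ref{prop-reg}. Approximating its limit $\psi$ in $C^3$ by smooth potentials, we obtain
\begin{equation}\label{regular}
\liminf G_k(H_k)\ge\delta J(\psi)-C_1\ge\delta\limsup\bar d(H_k)-C_1.
\end{equation}

Fix $R>0$ and any sequence $H_k^*$ with $d(H_k^*,H_0)\le R$. Let $H_k^*(s)$, $0\le s\le1$, be the geodesic from $H_0$ to $H_k^*$. Consider
$$\mathcal Z_k=\{(s,H):H\text{ minimizes }\mcal^{(k)}+\Lambda\,d(\cdot,H_k^*(s))\}.$$
By convexity, $\mcal^{(k)}\ge\mcal^{(k)}(H_0)-C_0d(\cdot,H_0)$. So minimizers exist, $(0,H_0)\in\mathcal Z_k$, and for large $k$ every $(s,H)\in\mathcal Z_k$ satisfies
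$$d(H,H_0)\le4R,\qquad\mcal^{(k)}(H)\le\Lambda R+1,\qquad\|d\mcal^{(k)}(H)\|\le\Lambda.$$
The set $\mathcal Z_k$ is compact, and its fibers over $[0,1]$ are nonempty and convex. Hence it is connected.

We claim that $r(\phi_H)$ is bounded on $\mathcal Z_k$, independently of $k$. Take any sequence of elements of the $\mathcal Z_k$, with $k\to\infty$, on which $r$ is bounded. After scaling, let $\psi$ be a limit given by proposition \ref{prop-reg}. Then $\mcal(\psi)\le\Lambda R+1$. By \eqref{regular}, $\delta J(\psi)\le C_1+\Lambda R+1+4\Lambda_1R$. So the entropy and the scalar curvature of $\psi$ are bounded by constants that do not depend on the sequence. By theorem \ref{thm-cc}, $r(\psi)\le R_0$ with $R_0$ independent of the sequence. It follows that for large $k$ no element of $\mathcal Z_k$ has $r(\phi_H)=R_0+1$, and that $r(\phi_{H_0})<R_0+1$. The claim follows from connectedness.

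Now choose $(1,H_k)\in\mathcal Z_k$. Then $\mcal^{(k)}(H_k^*)\ge\mcal^{(k)}(H_k)+\Lambda d(H_k,H_k^*)$. Since $\Lambda\ge\Lambda_1+\delta$,
$$G_k(H_k^*)-\delta\bar d(H_k^*)\ge G_k(H_k)-\delta\bar d(H_k).$$
By the claim and \eqref{regular}, the right side is at least $-C_1-o(1)$. The sequence $H_k^*$ was arbitrary. So for large $k$,
$$G_k-G_k(H_0)\ge\delta\bar d-C_1-1\qquad\text{on the ball }d(\cdot,H_0)\le R.$$
Choose $R$ with $\delta R\geq2(C_1+1)$. If $f$ is nonconstant with median $0$, then both $d(\cdot,H_0)$ and $\bar d$ equal $t\|f\|/k$ at $H_0e^{tf}$. So $G_k$ has increased by at least $\delta R/2$ at the time $t=kR/\|f\|$. Convexity finishes the proof.
\end{proof}

Taking $\Phi_k=0$ and using \eqref{norm}, we get the following.

\begin{cor}\label{cor-closed}
If $\mcal$ is $\delta$-coercive for $\omega$, then for large $k$ and every $f$,
$$\bar e(f)\le\bar w(f)-\frac{\delta'}k(\bar w(f)-\min f),$$
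where $\delta'>0$ depends only on $\delta$ and $m$.
\end{cor}

\section{the outside}\label{sec-out}

We return to $(X,D,L)$, with $X$ connected, and fix a K\"ahler form $\omega\in c_1(L)$. Put
$$M_a=kL-aD,\quad V_a=H^0(X,M_a),\quad N_a=\dim V_a,\quad v_\alpha(a)=\vol(M_a|_{D_\alpha}).$$
Multiplication by $s_D$ gives $V_0\supset V_1\supset\cdots$. We fix a small $y_0>0$, so that the forms $\omega-y\eta$ with $0\le y\le3y_0$ are K\"ahler and close to $\omega$. For large $k$ and $0\le a\le2y_0k$,
$$V_a/V_{a+1}=\bigoplus_\alpha H^0(D_\alpha,M_a).$$
Any sequence of these bundles $M_a$ with $k\to\infty$ has an admissible subsequence, on $X$ and on each $D_\alpha$. So the results of section \ref{sec-quant} hold uniformly in $a$.

\begin{prop}\label{prop-out}
Let $0<\beta\le1$, and suppose that $\mcal_\beta$ is $\delta$-coercive for $\omega-y\eta$ for all $y\in[0,y_0]$. Let $x>0$ be sufficiently small and $\ell=\lfloor xk\rfloor$. Then for large $k$, all $0\le c\le y_0k$ and every weight function $f$ on $V_c$,
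$$e(f)+\frac{1-\beta}{2\ell}\big(w(f)-w(f|_{V_{c+\ell}})\big)\le\kappa_c\,w(f)-\frac\delta{10k}N_c\|f\|.$$
Here $\kappa_c=\big(\vol(M_c)+\frac{1-\beta}{2\ell}(N_c-N_{c+\ell})\big)/N_c$. By Riemann-Roch,
\begin{equation}\label{kappac}
\kappa_c=1+\frac1{2k}\Big(n\frac{(K_X+(1-\beta)D)\cdot L^{n-1}}{L^n}+O\Big(\frac ck+x\Big)\Big).
\end{equation}
\end{prop}
\begin{proof}
It is enough to treat a sequence with $c/k\to y$. In this proof we write $\omega$ for $\omega-y\eta$, and $\omega'=\omega-x\eta$. Let $V'=V_{c+\ell}$, and for inner products on $V_c$ define
$$\Phi_k(H)=\frac{1-\beta}{\ell\vol(M_c)}\Big(\log\frac{\det H|_{V'}}{\det H_0|_{V'}}-\frac{N_{c+\ell}}{N_c}\log\frac{\det H}{\det H_0}\Big).$$
Along a geodesic, the first term is the logarithm of a sum of exponentials and the second is affine. So $\Phi_k$ is convex. It is scale invariant and has Lipschitz constant $O(1/x)$. Its slope along the ray of $f$ is $\frac{1-\beta}{\ell\vol(M_c)}(w(f|_{V'})-N_{c+\ell}\bar w(f))$. Thus the proposition follows from theorem \ref{thm-quant}, multiplied by $\frac12\vol(M_c)$, once we verify its hypothesis with $\delta/2$ in place of $\delta$.

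Let $\psi$ be a K\"ahler potential with $\sup\psi=0$. Fix $A$ with $A\omega>\eta$. Then $\tau=(1-Ax)\psi$ is a K\"ahler potential for $\omega'$. Denote by $\Hilb'_k$ the $L^2$ inner products of $M_{c+\ell}$. On $V'=H^0(X,M_{c+\ell})$, the inner product $\Hilb_k(\psi)$ is an $L^2$ product with weight $e^{-k\psi-\ell\sigma}$. Diagonalize it with respect to $\Hilb'_k(\tau)$ and apply Jensen's inequality to each eigenvector. Since the Bergman kernel of $\tau$ tends uniformly to $1$,
$$\frac1{kN_{c+\ell}}\log\frac{\det\Hilb_k(\psi)|_{V'}}{\det\Hilb'_k(\tau)}\ge\int(\tau-\psi-x\sigma)\MA_{\omega'}(\tau)-o(1).$$
Also $H_0|_{V'}\le C\Hilb'_k(0)$, because $\sigma\ge0$. Applying \eqref{Lk} to $M_c$ and to $M_{c+\ell}$, we find that $\liminf\Phi_k(\Hilb_k(\psi))$ is at least
$$\frac{(1-\beta)\vol(\omega')}{x\vol(\omega)}\Big(E_\omega(\psi)-E_{\omega'}(\tau)-\int(\psi-\tau+x\sigma)\MA_{\omega'}(\tau)\Big).$$

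We expand this in $x$. Put $a(\psi)=\int\sigma\MA(\psi)$. The integrals $a_j=\int\sigma\,\omega_\psi^j\omega^{n-j}$ satisfy
$$a_{j+1}-a_j=\int\psi\,(\eta-[D])\,\omega_\psi^j\omega^{n-1-j}\ge-CJ(\psi),$$
so they are all at most $C(a(\psi)+J(\psi))$. Moreover
$$E_{\omega'}(\tau)=E_\omega(\psi)-xR^\eta(\psi)-Ax\int\psi\MA(\psi)+O(x^2J(\psi)).$$
Hence the bracket equals $x(R^\eta(\psi)-a(\psi))+O(x^2(J(\psi)+a(\psi)))$, and
$$\mcal(\psi)+\liminf\Phi_k(\Hilb_k(\psi))\ge\mcal_\beta(\psi)-Cx(J(\psi)+a(\psi)).$$
By \eqref{jensen}, $a\le\frac2\beta(\mcal_\beta+CJ+C_\beta)$. So the right side is bounded below by $\frac\delta2J(\psi)$ minus a constant, once $x$ is small. The required smallness does not depend on $y$.
\end{proof}

\section{the shells}\label{sec-shell}

Let $f$ be a weight function on a base point free subspace $V$ with $V_1\subset V\subset V_0$. Write $f^0=f$ and $f^a=f|_{V_a}$ for $a\ge1$, and regard $f^a$ as a weight function on sections of $M_a$. Let $f_{a,\alpha}$ be its quotient on the restrictions of these sections to $D_\alpha$. The invariants of $f_{a,\alpha}$ are denoted by $\bar e_{a,\alpha}$, $\bar w_{a,\alpha}$ and $j_{a,\alpha}$. Put
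$$W_a=w(f^a),\qquad w_a=W_a-W_{a+1}.$$
For $a\ge1$, and also for $a=0$ if $V=V_0$, formula \eqref{sum} gives
\begin{equation}\label{shell-sum}
\sum_\alpha h^0(D_\alpha,M_a)\,\bar w_{a,\alpha}\le w_a.
\end{equation}

From now on $\gamma=2^{1-n}$. The next lemma is an analytic form of the deformation to the normal cone of $D$ \cite{RT}, carried out in the presence of an arbitrary filtration.

\begin{lem}\label{lem-cut}
Let $0\le a<b\le y_0k$ and $q=b-a$. Then
\begin{align*}
e(f^a)+\Gamma\le e(f^b)&+q\sum_\alpha\int_0^1v_\alpha(a+sq)\big((1-s)\bar e_{a,\alpha}+s\bar e_{b,\alpha}\big)ds\\
&+Cq^{2+\gamma}k^{n-2-\gamma}\sum_\alpha(j_{a,\alpha}+j_{b,\alpha}),
\end{align*}
where
$$\Gamma=\frac{\vol(M_b)}{2(n+1)}\big(\min f^b-\min f^a-2n(n+1)j(f^b)\big)_+\ge0.$$
\end{lem}
\begin{proof}
Extend an adapted basis for $f^b$ to one for $f^a$. Let $u$ and $u'$ be the functions attached to $f^a$ and $f^b$ at the time $t$. Then $u\ge u'-q\sigma$. Put
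$$\theta_s=k\omega-(a+sq)\eta,\qquad u^s=(1-s)u+su',\qquad T_s=\theta_s+dd^cu^s.$$
We use \eqref{class-der}, substitute $\eta=[D]+dd^c\sigma$ and integrate by parts. Up to a term independent of $t$, this gives
\begin{equation}\label{cut}
\begin{split}
\frac d{ds}\big(\vol(\theta_s)E_{\theta_s}(u^s)\big)={}&-\int_X(u-u'+q\sigma)\frac{T_s^n}{n!}\\
&-q\sum_\alpha v_\alpha(a+sq)E_{\theta_s|_{D_\alpha}}(u^s).
\end{split}
\end{equation}
We will integrate over $s\in[0,1]$, divide by $t$ and let $t\to\infty$. The left side then gives $e(f^a)-e(f^b)$.

We have $u-u'+q\sigma\ge(u-\sup u')_+$ and $T_s^n\ge s^nT_1^n$. Since $\theta_0\le2\theta_1$, lemma \ref{lem-sup} shows that the first term on the right contributes at most $-\Gamma$.

For the second term we work on $D_\alpha$. Put $\omega_s=\theta_s/k$, $\phi_s=u^s/k$ and $\epsilon=q/k$. For a fixed large $A$ let $\Omega=(1+A\epsilon)\omega_0$. Then $\Omega=\omega_s+\epsilon\chi_s$, where $\chi_s=A\omega_0+s\eta$ is affine in $s$. Let $I,K$ be the quantities of lemma \ref{lem-holder} for $\phi_0,\phi_1$, relative to $\Omega$. By that lemma and \eqref{change},
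$$E_{\omega_s}(\phi_s)=E_\Omega(\phi_s)-\epsilon R_\Omega^{\chi_s}(\phi_0)+O(\epsilon I^\gamma K^{1-\gamma}+\epsilon^2K).$$
The middle term is affine in $s$. Therefore
$$E_{\omega_s}(\phi_s)-(1-s)E_{\omega_0}(\phi_0)-sE_{\omega_1}(\phi_1)\ge\frac{s(1-s)}CI-C\epsilon I^\gamma K^{1-\gamma}-C\epsilon^2K.$$
Multiply by $v_\alpha(a+sq)$, which is comparable to $k^{n-1}$, and integrate over $s$. By Young's inequality, the result is at least $-Ck^{n-1}\epsilon^{1+\gamma}K$. Since $E_{\theta_s}(u^s)=kE_{\omega_s}(\phi_s)$ and $\limsup_{t\to\infty}kK/t\le C(j_{a,\alpha}+j_{b,\alpha})$, the lemma follows.
\end{proof}

Assume now that $f\ge0$. Then $w_a\ge0$ and $0\le j_{a,\alpha}\le\bar e_{a,\alpha}$. We will apply lemma \ref{lem-cut} with $q=1$ up to the order $c$, and then proposition \ref{prop-out}. This leaves the boundary term
$$\Theta_c=\Big(\frac12+\frac Ck\Big)w_c-\frac{1-\beta}{2\ell}\sum_{a=c}^{c+\ell-1}w_a.$$
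A single $w_c$ may be very large, so we average over $c$. Let $0<y_1<y_0$, and let $\zeta\ge0$ be a nonzero smooth function with compact support in $(0,y_1)$. Let $\pi_c$ be the probability weights proportional to $\zeta(c/k)$. Then $\pi_c\le C_\zeta/k$ and $|\pi_c-\pi_a|\le C_\zeta|c-a|/k^2$. Collecting the coefficient of each $w_a$, we get for large $k$
\begin{equation}\label{average}
\sum_c\pi_c\Theta_c\le\frac\beta2\sum_a\pi_aw_a+C_\zeta\,x\frac{W_1}k.
\end{equation}

\section{cusps and double crossings}\label{sec-cusp}

\begin{prop}\label{prop-cusp}
Let $L=K_X+D$ be ample. There are $\delta,C>0$ such that for large $k$, and every $V$ and $f$ as in section \ref{sec-shell} with $\min f=0$,
$$e(f)\le\Big(1+\frac n{2k}-\frac\delta k\Big)W_1+\sum_\alpha\big(p_\alpha\bar e_{0,\alpha}+Ck^{n-2-\gamma}j_{0,\alpha}\big).$$
\end{prop}
\begin{proof}
Decrease $y_0$ so that lemma \ref{lem-open}(i) holds. We choose first a small $y_1$, then $\zeta$, then an auxiliary angle $\beta>0$, and then $x$. We require that $\beta,x\le y_1$, that proposition \ref{prop-out} applies, and that the right side of \eqref{average} is at most $y_1W_1/k$. The constants $C$ and $\delta_1$ below do not depend on these choices, although the required size of $k$ does.

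By corollary \ref{cor-closed} on $D_\alpha$, we have $j_{a,\alpha}\le\bar e_{a,\alpha}\le\bar w_{a,\alpha}$ for $1\le a\le y_0k$. Put
$$\Delta=\Big(1+\frac n{2k}\Big)W_1-e(f^1)-\sum_\alpha\Big(\int_0^1s\,v_\alpha(s)\,ds+Ck^{n-2-\gamma}\Big)\bar w_{1,\alpha}.$$
Let $\Gamma$ be the term of lemma \ref{lem-cut} for $(a,b)=(0,1)$. By that lemma, it suffices to prove
\begin{equation}\label{goal}
\Delta+\Gamma\ge\delta W_1/k.
\end{equation}

Let $2\le c\le y_1k$, and apply lemma \ref{lem-cut} to $(1,2),\dots,(c-1,c)$. Including the last term of $\Delta$, the total coefficient of $\bar w_{a,\alpha}$ for $1\le a<c$ is
$$\int_{-1}^1(1-|s|)v_\alpha(a+s)\,ds+O(k^{n-2-\gamma})=v_\alpha(a)\big(1+O(k^{-1-\gamma})\big).$$
Since $L|_{D_\alpha}=K_{D_\alpha}$, Riemann-Roch shows that this equals
$$h^0(D_\alpha,M_a)\Big(1+\frac{n-1+O(y_1)}{2k}\Big).$$
So each shell gains about $\frac1{2k}$ against the factor $1+\frac n{2k}$. The coefficient of $\bar w_{c,\alpha}$ is $(\frac12+O(\frac1k))h^0(D_\alpha,M_c)$. We bound $e(f^c)$ by proposition \ref{prop-out}, in which $\kappa_c=1+\frac{n+O(y_1)}{2k}$. With \eqref{shell-sum}, we obtain for some $\delta_1>0$
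\begin{equation}\label{Delta}
\Delta\ge\frac{\delta_1}kQ_c-Cy_1\frac{W_1}k-\Theta_c,\qquad Q_c=W_1-W_c+N_c\|f^c\|.
\end{equation}

Next we bound $W_1$ in terms of $Q_c$. A median of $f^c$ lies in $[0,2W_c/N_c]$, and $N_1-N_c\le Cy_1N_c$. Hence
\begin{equation}\label{median}
N_1\|f^1\|\le Q_c+Cy_1W_1.
\end{equation}
The last sum in the definition of $\Delta$ is at most $w_1$, and $w_1\le Q_c$. Also $0\le e(f^1)\le CW_1$ by \eqref{crude}. So
$$N_1\big(\bar w(f^1)-\bar e(f^1)\big)\le W_1-e(f^1)+CW_1/k\le\Delta+Q_c+CW_1/k.$$
By \eqref{norm}, it follows that $W_1-N_1\min f^1\le C(Q_c+\Delta_++y_1W_1)$. The definition of $\Gamma$ and the last assertion of lemma \ref{lem-norm} give
$$N_1\min f^1\le C\Gamma+C(W_1-N_1\min f^1).$$
For small $y_1$ we conclude that $W_1\le C(Q_c+\Gamma+\Delta_+)$.

Insert this in \eqref{Delta} and average with the weights $\pi_c$. If $y_1$ is small enough,
$$\Delta+\frac{\delta_1}k(\Gamma+\Delta_+)\ge\Big(\frac{\delta_1}C-Cy_1\Big)\frac{W_1}k\ge2\delta\frac{W_1}k$$
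with $\delta>0$. This implies \eqref{goal} for either sign of $\Delta$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}]
If $Y$ is smooth and $D$ is empty, use corollary \ref{cor-closed}. Otherwise let $X_i$ be the components of the normalization, and let $D^i$ be the union of the $D_\alpha$ lying on $X_i$. Then $D^i$ is smooth, and $L$ pulls back to $K_{X_i}+D^i$. Let $S$ run over the strata of dimension $n-1$. Each $D_\alpha$ is an \'etale cover of some $S$, of degree one or two; we write $\alpha\to S$. In particular $L|_S$ is numerically equivalent to $K_S$, so corollary \ref{cor-closed} applies to $(S,kL)$.

For large $k$ we have the exact sequence
$$0\to\bigoplus_iH^0(X_i,kL-D^i)\to H^0(Y,kL)\to\bigoplus_SH^0(S,kL)\to0.$$
Denote the dimensions of the summands by $n_i$ and $n_S$. Riemann-Roch gives $\kappa=1+\frac n{2k}+O(k^{-2})$. Define
$$d_i=\kappa n_i-\vol X_i+\sum_{D_\alpha\subset X_i}p_\alpha,\qquad d_S=\kappa n_S-\frac12\vol(D\cap S)-\sum_{\alpha\to S}p_\alpha.$$
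The same exact sequence for a union of strata $Z$ shows that $c_k(Z)$ is the sum of these numbers over all strata contained in $Z$. The sum over all strata of $Y$ is zero.

Let $f$ be a weight function on $H^0(Y,kL)$. Let $f_S$ be its quotient on $H^0(S,kL)$. Consider also its quotient on the image of $H^0(Y,kL)$ in $H^0(X_i,kL)$. Let $t_i$ be the minimum of this quotient, and let $W^i$ be the total weight of its restriction to $H^0(X_i,kL-D^i)$. Then $t_i\le\min f_S$ whenever $S$ lies in the image of $X_i$, and $\min f=\min_i t_i$. As in \eqref{sum},
\begin{equation}\label{global-sum}
w(f)\ge\sum_iW^i+\sum_Sn_S\bar w(f_S).
\end{equation}
Apply proposition \ref{prop-cusp} on each $X_i$, after subtracting $t_i$. For $\alpha\to S$, the numbers $\bar e_{0,\alpha}$ and $j_{0,\alpha}$ there are $\bar e(f_S)-t_i$ and $j(f_S)$. Then apply corollary \ref{cor-closed} to $f_S$. Its gain is of order $k^{n-2}(\bar w(f_S)-\min f_S)$, which absorbs the error $Ck^{n-2-\gamma}j(f_S)$. With a smaller $\delta>0$ we get
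\begin{equation}\label{final}
\begin{split}
\Ch(f)\ge{}&\sum_id_it_i+\sum_Sd_S\bar w(f_S)\\
&+\frac\delta k\sum_i(W^i-n_it_i)+\frac\delta k\sum_Sn_S\big(\bar w(f_S)-\min f_S\big).
\end{split}
\end{equation}
The second line is nonnegative. Assign the heights $t_i$ and $\bar w(f_S)$ to the strata, and let $Z_\tau$ be the union of the strata of height greater than $\tau$. Heights do not decrease on passing to a smaller stratum, so $Z_\tau$ contains no other strata. Since $c_k(Y)=0$, the first line on the right of \eqref{final} equals $\int_{\R}c_k(Z_\tau)\,d\tau$.

Thus $\Ch(f)\ge0$ if all $c_k(Z)\ge0$. Suppose that $c_k(Z)>0$ for all $Z\neq\emptyset,Y$ and that $\Ch(f)=0$. Then all heights equal $\min f$, the second line of \eqref{final} vanishes, and \eqref{global-sum} is an equality. So $\bar w(f)=\min f$, and $f$ is constant. This proves sufficiency.

For necessity, let $f_Z$ be $0$ on the sections vanishing on $Z$, and $1$ on all other sections. For large $k$ it is nonconstant, and $w(f_Z)=h^0(Z,kL)$. Clearly $e_D(f_Z)=\vol(D\cap Z)$, and a component $X_i$ mapping into $Z$ contributes $\vol X_i$ to $e_Y(f_Z)$. On any other $X_i$, the sections vanishing on $Z$ generate the ideal of the union $D'$ of those $D_\alpha\subset X_i$ that map into $Z$. So there $u_t=\log(|s_{D'}|^2+e^{-t})+O(1)$, which is the deformation to the normal cone of $D'$. Let $\mathcal E$ be the exceptional divisor of the blow-up of $X_i\times\mathbb P^1$ along $D'\times\{0\}$. Mumford's formula \cite{Mum,RT} gives the contribution
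$$-\frac{(kL-\mathcal E)^{n+1}}{(n+1)!}=\sum_{D_\alpha\subset D'}p_\alpha.$$
Hence $\Ch(f_Z)=c_k(Z)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-cy} and corollary \ref{cor-irr}]
If $Y$ is irreducible, then $c_k(Z)=\sum_{S\subset Z}d_S$ for $Z\ne Y$. So only the signs of the $d_S$ matter. For $S=D_\alpha\subset X$ we have, up to relative errors $O(k^{-2})$,
$$\kappa n_S=v_\alpha(0)\Big(1+\frac1{2k}\Big),\qquad p_\alpha=\frac{v_\alpha(0)}2+\frac{v_\alpha'(0)}6=v_\alpha(0)\Big(\frac12-\frac{B_\alpha}{8k}\Big).$$
Therefore
$$d_S=\frac{K_{S}^{n-1}}{8(n-1)!}(B_\alpha+4)\,k^{n-2}+O(k^{n-3}),$$
which proves theorem \ref{thm-cy}. For a component $S$ of $\operatorname{Sing}Y$ the same formula holds, with the normal bundle in $B_\alpha$ replaced by the tensor product of the normal bundles of the two branches. This product is $\mathcal Ext^1(\Omega_Y,\mathcal O_Y)|_S$. It is trivial when $Y$ is a fiber in a smooth total space \cite{Fr}, and then $d_S>0$ for large $k$.
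\end{proof}

\begin{rem}
Both kinds of strata can destabilize.
\begin{itemize}
\item Let $X\subset\mathbb P^3$ be a smooth surface of degree $d\ge5$ containing a smooth plane quartic $D$. Then $K_X+D$ is ample, $\deg K_D=4$ and $D^2=20-4d$, so $B=\frac43(5-d)$. The Cheng-Yau metric exists for all these $d$. For large $k$, $0$-balanced embeddings exist if $d\le7$ and do not exist if $d\ge9$.
\item Let surfaces of degree $d\geq6$ in $\mathbb P^3$ acquire an ordinary quadruple point. Semistable reduction gives $Y=X_1\cup X_2$, where $X_1$ is the blow-up of the singular surface and $X_2$ is a quartic K3 surface. They meet along a plane quartic, and $K_Y$ is ample. We have $h^0(X_1,kK_Y)=h^0(Y,kK_Y)-2(k-1)^2-2$, and $p_\alpha=2k-\frac23$ on $X_2$. This gives
$$c_k(X_1)=\frac{4\chi(\mathcal O_Y)}{K_Y^2}-\frac43+O\Big(\frac1k\Big)=-\frac{2(d-3)(d-7)}{3(d-4)^2}+O\Big(\frac1k\Big).$$
So for $d\ge8$, $(Y,kK_Y)$ is Chow unstable for all large $k$.
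\end{itemize}
\end{rem}

\section{positive cone angles}\label{sec-cone}

Now $D$ need not be stable, so each shell may lose $O(w_a/k)$. On the other hand, the first shell gains $\frac\beta2e_D(f)$. We show that this gain controls the average of the nearby shells.

\begin{proof}[Proof of theorem \ref{thm-cone}]
Take $\delta$ and $y_0$ from lemma \ref{lem-open}(ii), with $y_0$ small as in section \ref{sec-out}. We will choose, in this order, a positive $\beta'<\beta$ close to $\beta$, small numbers $\epsilon$, $y_2$ and $y_1$, the function $\zeta$, and $x$. The constants $C$ and $\delta_1$ do not depend on these choices.

Suppose that for some large $k$ there is a nonconstant $f$ on $V_0$ with $\min f=0$ and $\Ch(f)\le0$. Write $W=W_0>0$, $e_D=e_D(f)\geq0$ and $A_a=W-W_a$. Then
\begin{equation}\label{bad}
W-e(f)\le e_D+CW/k.
\end{equation}
By \eqref{crude} and \eqref{shell-sum},
\begin{equation}\label{crude2}
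e(f^a)\le\Big(1+\frac Ck\Big)W_a,\qquad\sum_\alpha v_\alpha(a)\bar e_{a,\alpha}\le\Big(1+\frac Ck\Big)w_a.
\end{equation}

We first apply lemma \ref{lem-cut} in one step from $0$ to $a\le y_2k$. With \eqref{bad} and \eqref{crude2}, this gives
$$A_a\le\frac a2(1+Cy_2)(e_D+w_a)+e_D+CW/k.$$
Let $p=1/(1+\epsilon)\in(\frac12,1)$, and choose $y_2$ with $(1+p)(1+Cy_2)<2$. For $y_1k\le a\le y_2k$ and large $k$, we get
$$(1+p)\frac{A_a}a\le w_a+z,\qquad z=e_D+\epsilon\frac Wk.$$
Since $A_{a+1}=A_a+w_a$, the numbers $\nu_a=\frac{A_a}a-\frac zp$ satisfy $\nu_{a+1}\ge(1+\frac p{a+1})\nu_a$. Also $\nu_a\le W/a$. With $b=\lceil y_1k\rceil$, it follows that $\nu_b\le C(y_1/y_2)^{1/2}W/(y_2k)$. For $y_1$ small enough, we conclude that
\begin{equation}\label{convex}
\frac{A_b}b\le(1+\epsilon)e_D+3\epsilon\frac Wk.
\end{equation}

Next let $2\le c<b$. Apply lemma \ref{lem-cut} to $(0,1),\dots,(c-1,c)$ and use \eqref{crude2}:
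$$e(f)\le e(f^c)+\Big(\frac12+\frac Ck\Big)(e_D+w_c)+\Big(1+\frac Ck\Big)(A_c-w_0).$$
We bound $e(f^c)$ by proposition \ref{prop-out} with the angle $\beta'$, and define $\Theta_c$ with this angle. By \eqref{kappac}, $\kappa_c\le\kappa+C(\beta-\beta'+y_1+x)/k$. Also $w_0\ge(1-C/k)e_D$. With $Q_c=A_c+N_c\|f^c\|$, we obtain
\begin{equation}\label{cone}
\Ch(f)\ge\Big(\frac\beta2-\frac Ck\Big)e_D+\frac\delta{10k}Q_c-C(\beta-\beta'+y_1+x)\frac Wk-C\frac{A_b}k-\Theta_c.
\end{equation}
As in \eqref{median}, $N_0\|f\|\le Q_c+Cy_1W$. Since $e_D\le2w_0\le2Q_c$, formula \eqref{bad} gives $N_0(\bar w(f)-\bar e(f))\le2Q_c+CW/k$. So \eqref{norm} gives $W\le CQ_c$ for small $y_1$. Hence $\frac\delta{10}Q_c\ge\delta_1W$ for some $\delta_1>0$.

Choose $\zeta$ close to the indicator function of $(0,y_1)$, so that $\pi_c\le(1+\epsilon)/b$. Then $\sum\pi_aw_a\le(1+\epsilon)A_b/b$. Average \eqref{cone} over $c$, and use \eqref{average} and \eqref{convex}. This gives
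\begin{align*}
\Ch(f)\ge{}&\Big(\frac{\beta-(1+\epsilon)^2\beta'}2-Cy_1\Big)e_D\\
&+\big(\delta_1-C(\beta-\beta'+\epsilon+y_1)-C_\zeta x\big)\frac Wk.
\end{align*}
Choosing the parameters in the stated order makes both coefficients positive. Then $\Ch(f)>0$, which is a contradiction.
\end{proof}

\end{document}
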